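\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\llambda}{\underline{\lambda}}
\newcommand{\ulambda}{\overline{\lambda}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\llim}{\varliminf}
\newcommand{\ulim}{\varlimsup}
\newcommand{\htop}{h_\mathrm{top}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Bowen's equation]{A short proof of Bowen's equation in the non-uniform setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

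\begin{abstract}
We give a short proof of Climenhaga's theorem that, for a conformal map of a compact metric space, Bowen's equation determines the Hausdorff dimension of any set on which the lower Lyapunov exponents are positive and a tempered contraction condition holds. The proof consists of two covering arguments, uses nothing about topological pressure beyond its definition, and does not need tempered contraction. As in the original proof, the limit defining conformality is taken to be uniform; we show by example that the statement is false otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Bowen~\cite{rB79} and Ruelle~\cite{dR82} showed that the Hausdorff dimension of a smooth conformal repeller $J$ is the number $t$ that solves
\[
P_J(-t\log a)=0,
\]
where $a$ is the factor by which the map stretches distances and $P_J$ is topological pressure. Their arguments go through Gibbs measures. Rugh~\cite{hhR08} later gave a proof without measures, valid for repellers in metric spaces.

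The same equation can be written for a set $Z$ that is neither compact nor invariant, using the pressure of Pesin and Pitskel'~\cite{PP84,yP98}, which extends Bowen's entropy for non-compact sets~\cite{rB73}. Barreira and Schmeling~\cite{BS00} proved that it gives the dimension of every subset of a conformal repeller. Climenhaga~\cite[Theorem 2.4]{vC11} then dispensed with uniform expansion, asking only that each point of $Z$ have positive lower Lyapunov exponent and satisfy a tempered contraction condition. It is this theorem that we reprove here.

We know of two approaches to it. The original one uses tempered contraction to trap every Bowen ball between two metric balls of comparable radii~\cite[Lemma 6.1]{vC11}. A separate study of the function $t\mapsto P_Z(-t\log a)$ produces a root when the exponents are uniformly positive, two covering arguments identify this root with the dimension, and the general case follows from countable stability of pressure, which is imported from~\cite{yP98} by comparing definitions. Xiao and Ma~\cite{XM20} adapted this scheme to free semigroup actions. The second approach, due to Dinowitz~\cite{eD26}, keeps the same lemma on balls and combines it with point-to-set principles, which express pressure and the dimension introduced in~\cite{BS00} through Kolmogorov complexity. It also treats packing dimension and non-compact spaces, which we do not consider.

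Our proof keeps only the two covering arguments. Two observations make this possible.

First, there is no need to approximate \emph{every} Bowen ball by a metric ball. Given a small ball $B(x,r)$, we need just one Bowen ball of about the same size that contains it, and we find one by stopping the orbit of $x$ the \emph{first} time that the accumulated expansion brings $r$ up to a fixed scale. What happens after that time is irrelevant, and so tempered contraction never enters. Stopping times of this kind are familiar for uniformly expanding maps, from Moran covers~\cite{yP98} and from Rugh's lower bound for the dimension~\cite{hhR08}; the point here is that the device works just as well when the orbit passes through regions of contraction.

Second, we let the exponent $s$ of the Hausdorff sum differ from the parameter $t$ of the potential. Write $S_n=n\lambda_n$ for the Birkhoff sum of $\log a$ at $x$. A Bowen ball of order $n$ at $x$ has weight $e^{-nc-tS_n}$ in the sum that tests whether the pressure is less than $c$, while a ball of radius $e^{-S_n}$ has weight $e^{-sS_n}$ in the Hausdorff sum. Which weight is larger depends only on the sign of $(s-t)\lambda_n-c$. The covering arguments therefore bound the pressure at every $t$ directly in terms of the dimension. Existence and uniqueness of the root, and the formula relating dimension to entropy, are read off from these bounds.

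The theorem is stated in Section~\ref{sec:defs} and proved in Sections~\ref{sec:prep} and~\ref{sec:proof}. Section~\ref{sec:hyp}, which the proof does not use, discusses the hypotheses.

\section{Definitions and statement of result}\label{sec:defs}

Throughout, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous. Covers are finite or countable, and $B(x,r)$ is the open ball of radius $r>0$.

\begin{definition}\label{def:conformal}
Let $a\colon X\to(0,\infty)$ be continuous. The map $f$ is \emph{conformal} with factor $a$ if
\begin{equation}\label{eqn:conformal}
\frac{d(f(x),f(y))}{d(x,y)}\to a(x)\quad\text{as } y\to x,
\end{equation}
uniformly in $x$. We write
\[
S_n(x)=\sum_{k=0}^{n-1}\log a(f^k(x)),\qquad \lambda_n(x)=\frac1n S_n(x).
\]
The lower and upper limits of $\lambda_n(x)$ are the \emph{lower} and \emph{upper Lyapunov exponents} $\llambda(x)$ and $\ulambda(x)$. For $E\subset\RR$, let $\AAA(E)$ be the set of $x$ with $[\llambda(x),\ulambda(x)]\subset E$, and abbreviate $\AAA(\{\alpha\})$ to $\AAA(\alpha)$.
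\end{definition}

\begin{definition}
For $s>0$, the $s$-dimensional Hausdorff measure $m_H(Z,s)$ of $Z\subset X$ is the limit as $\eps\to0$ of the infimum of $\sum_i(\operatorname{diam}U_i)^s$ over covers of $Z$ by open sets of diameter at most $\eps$. The \emph{Hausdorff dimension} $\dim_H Z$ is the value of $s$ above which $m_H(Z,s)$ is zero and below which it is infinite.
\end{definition}

We define pressure exactly as in~\cite{vC11}.

\begin{definition}
Consider the Bowen balls
\[
B(x,n,\delta)=\{y\in X\mid d(f^k(x),f^k(y))<\delta\text{ for }0\le k\le n\}.
\]
Let $\PPP(Z,N,\delta)$ consist of the families $\{(x_i,n_i)\}$ with $x_i\in Z$ and $n_i\ge N$ for which the sets $B(x_i,n_i,\delta)$ cover $Z$. For $\ph\colon X\to\RR$ and $c\in\RR$, put
\begin{align*}
m_P(Z,c,\ph,\delta)&=\lim_{N\to\infty}\ \inf_{\PPP(Z,N,\delta)}\ \sum_i\exp\Big(-n_ic+\sum_{k=0}^{n_i-1}\ph(f^k(x_i))\Big),\\
P_Z(\ph,\delta)&=\inf\{c\in\RR\mid m_P(Z,c,\ph,\delta)=0\}.
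\end{align*}
Note that $m_P$ is non-increasing in $c$, and that $P_Z(\ph,\delta)$ is non-increasing in $\delta$. The \emph{topological pressure} is $P_Z(\ph)=\lim_{\delta\to0}P_Z(\ph,\delta)$, and the \emph{topological entropy} is $\htop Z=P_Z(0)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be conformal with factor $a\colon X\to(0,\infty)$, and let $Z\subset\AAA((0,\infty))$ be non-empty. Then
\begin{equation}\label{eqn:main}
\begin{aligned}
\dim_H Z&=\sup\{t\ge0\mid P_Z(-t\log a)>0\}\\
&=\inf\{t\ge0\mid P_Z(-t\log a)\le0\},
\end{aligned}
\end{equation}
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. If $Z\subset\AAA((\alpha,\infty))$ for some $\alpha>0$, then $\dim_H Z$ is finite and is the only real solution of $P_Z(-t\log a)=0$. If $Z\subset\AAA(\alpha)$ for some $\alpha>0$, then $P_Z(-t\log a)=\htop Z-t\alpha$ for all $t\in\RR$, and $\dim_H Z=\frac1\alpha\htop Z$.
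\end{theorem}

Two remarks will make the relation to~\cite[Theorem 2.4]{vC11} precise.
\begin{enumerate}
\item That theorem has the additional hypothesis that each $x\in Z$ has \emph{tempered contraction}:
\begin{equation}\label{eqn:tempered}
\inf_{0\le k\le n<\infty}\big(S_n(x)-S_k(x)+n\eps\big)>-\infty\quad\text{for all }\eps>0.
\end{equation}
We do not assume this. Proposition~\ref{prop:tempered} shows that it is in fact automatic, so dropping it does not enlarge the class of sets covered.
\item In~\cite{vC11} the limit~\eqref{eqn:conformal} is written pointwise, but it is used uniformly: the proof of Lemma 6.1 there starts from continuity, up to the diagonal of $X\times X$, of the logarithm of the quotient in~\eqref{eqn:conformal}. Uniformity is likewise built into Rugh's definition by a double limit~\cite{hhR08}. It holds for $C^1$ conformal maps of Riemannian manifolds on compact invariant sets without critical points, and for the symbolic metrics of~\cite[Examples 4.1 and 4.2]{vC11}. No proof can do without it, because under the pointwise reading the theorem is false (Example~\ref{eg:pointwise}).
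\end{enumerate}

\section{Remarks on the hypotheses}\label{sec:hyp}

\begin{example}\label{eg:pointwise}
We construct a map for which~\eqref{eqn:conformal} holds at each point, with constant factor, and for which all three assertions of Theorem~\ref{thm:main} fail.

Let $f$ be the shift on $X=\{0,1,2\}^{\NN}$. For a finite word $w$, let $\ell(w)$ be the maximum of the length $|w|$ and the numbers $2q-p$, where $p<q$ are the positions of successive occurrences of the symbol $2$ in $w$. For $x\ne y$ put $d(x,y)=e^{-\ell(w)}$, where $w$ is the longest common prefix of $x$ and $y$. Since $\ell(w)\ge|w|$ and extending $w$ cannot decrease $\ell(w)$, this is an ultrametric inducing the product topology. It is of the form considered in~\cite[Section 4]{vC11}.

Deleting the first letter of $w$ lowers $|w|$ and each number $2q-p$ by one, except that a pair $(1,q)$, if present, disappears. The prefixes of a given $x$ contain at most one such pair, and it has no effect on $\ell(w)$ once $|w|\ge 2q-1$. Hence $d(f(x),f(y))=e\cdot d(x,y)$ for all $y$ in a neighbourhood of $x$. Thus~\eqref{eqn:conformal} holds pointwise with $\log a\equiv1$, so every point lies in $\AAA(1)$ and satisfies~\eqref{eqn:tempered}.

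Let $Z$ be the set of sequences in which the symbol $2$ occurs exactly at the positions $2,4,8,\dots$. For $n=2^j\ge4$, it is covered by at most $2^n$ cylinders of length $n$, each of diameter at most $e^{-3n/2}$. Therefore $\dim_H Z\le\frac23\log2$.

Now let $\mu$ be the probability measure on $Z$ that makes the remaining coordinates independent and uniform on $\{0,1\}$. For $\delta\le1$ the set $B(x,n,\delta)$ lies in a cylinder of length $n$, so its measure is at most $n2^{-n}$. If $c<\log2$, this is at most $e^{-nc}$ for large $n$, whence $m_P(Z,c,0,\delta)\ge1$. So $\htop Z\ge\log2$. Since $\log a\equiv1$, we have $P_Z(-t\log a)=\htop Z-t$, which changes sign at $\htop Z>\dim_H Z$.
\end{example}

The next proposition combines Pliss's selection of times~\cite{vP72} with the familiar principle that negative exponents force attraction; compare~\cite{fP93}.

\begin{proposition}\label{prop:tempered}
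If $f$ is conformal and $\ulambda(x)\ge0$, then $x$ satisfies~\eqref{eqn:tempered}.
\end{proposition}
\begin{proof}
Suppose~\eqref{eqn:tempered} fails for some $\eps>0$, and put $g(k)=S_k(x)+k\eps$. There are $k_j\le n_j$ with $g(n_j)-g(k_j)\to-\infty$, and we may take $k_j$ to maximise $g$ on $[k_j,n_j]$. Then $S_l(f^{k_j}(x))\le-l\eps$ for $0\le l\le n_j-k_j$, and $n_j-k_j\to\infty$ because $g$ has bounded increments. A limit point $y$ of the sequence $f^{k_j}(x)$ thus has $S_l(y)\le-l\eps$ for all $l$.

Apply Lemma~\ref{lem:balls} below at $y$, with $\eps/2$ in place of $\eps$ and with $r=\delta=\delta_0(\eps/2)$. Choose $k$ with $f^k(x)\in B(y,\delta)$. By part (b), $f^k(x)\in B(y,n,\delta)$ for every $n$, and so by part (a), $\lambda_n(f^k(x))\le-\eps/2$ for every $n$. Hence $\ulambda(x)<0$.
\end{proof}

\section{Preparatory results}\label{sec:prep}

Given $s\ge0$, call $Y\subset X$ \emph{$s$-null} if for each $\eta>0$ it can be covered by balls $B(x_i,r_i)$ with $\sum_i r_i^s<\eta$. We use the following standard facts.
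\begin{enumerate}[(i)]
\item The centres may be taken in $Y$: discard the balls that miss $Y$, recentre the others, and double their radii.
\item Subsets and countable unions of $s$-null sets are $s$-null.
\item $Y$ is $s$-null if $s>\dim_H Y$, and is not $s$-null if $0\le s<\dim_H Y$. Only the empty set is $0$-null.
\end{enumerate}
For (iii), note that when $s>0$ a small sum forces small radii. A ball of radius $r$ has diameter at most $2r$, and a set of diameter $\rho$ lies in a ball of any radius greater than $\rho$. So for $s>0$, being $s$-null is equivalent to $m_H(Y,s)=0$.

From now on $f$ is conformal. For each $\eps>0$, use Definition~\ref{def:conformal} and the uniform continuity of $\log a$ to fix $\delta_0(\eps)\in(0,1]$ such that $d(x,y)<\delta_0(\eps)$ implies $|\log a(x)-\log a(y)|\le\eps$ and
\begin{equation}\label{eqn:step}
a(x)e^{-\eps}\,d(x,y)\le d(f(x),f(y))\le a(x)e^{\eps}\,d(x,y).
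\end{equation}
The only geometry we need is the iterated form of these inequalities, which is also the starting point in~\cite{hhR08,vC11}.

\begin{lemma}\label{lem:balls}
Let $\eps>0$, $0<\delta\le\delta_0(\eps)$, and $n\ge1$.
\begin{enumerate}[(a)]
\item If $y\in B(x,n,\delta)$, then $|\lambda_n(x)-\lambda_n(y)|\le\eps$ and $d(x,y)<e^{-S_n(x)+n\eps}$.
\item If $re^{S_k(x)+k\eps}\le\delta$ for all $0\le k\le n$, then $B(x,r)\subset B(x,n,\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the first claim is immediate from the choice of $\delta_0$, and $n$ applications of~\eqref{eqn:step} give $e^{S_n(x)-n\eps}d(x,y)\le d(f^n(x),f^n(y))<1$. In (b), for $y\in B(x,r)$, induction on $k\le n$ using~\eqref{eqn:step} gives $d(f^k(x),f^k(y))\le e^{S_k(x)+k\eps}d(x,y)<\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $Z\subset\AAA((0,\infty))$, and write $P(t)=P_Z(-t\log a)$. In the two lemmas below, $t$ and $c$ are arbitrary real numbers. The first turns covers by Bowen balls into covers by metric balls, and the second does the reverse.

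\begin{lemma}\label{lem:lower}
Let $s\ge0$. Suppose that $Y\subset Z$ is not $s$-null and that $\llim_n(s-t)\lambda_n(y)\ge c$ for all $y\in Y$. Then for $\eps>0$ and $0<\delta\le\delta_0(\eps)$,
\begin{equation}\label{eqn:lower}
P_Z(-t\log a,\delta)\ge c':=c-(1+s+|s-t|)\eps.
\end{equation}
In particular, $P(t)\ge c$.
\end{lemma}
\begin{proof}
The sets
\[
Y_m=\{y\in Y\mid(s-t)\lambda_n(y)\ge c-\eps\text{ for all }n\ge m\}
\]
exhaust $Y$, so one of them is not $s$-null. Fix this $m$, and fix $\eta>0$ such that $\sum_i r_i^s\ge\eta$ for every cover of $Y_m$ by balls $B(x_i,r_i)$.

Take any family in $\PPP(Z,N,\delta)$ with $N\ge m$, and any member $(x,n)$ whose Bowen ball meets $Y_m$. By Lemma~\ref{lem:balls}(a), we have $(s-t)\lambda_n(x)\ge c'+s\eps$, and $B(x,n,\delta)\subset B(x,r)$ for $r=e^{-S_n(x)+n\eps}$. Thus
\[
r^s=e^{-sS_n(x)+ns\eps}\le e^{-nc'-tS_n(x)}.
\]
The balls $B(x,r)$ obtained in this way cover $Y_m$, so summing over them gives $m_P(Z,c',-t\log a,\delta)\ge\eta>0$. This proves~\eqref{eqn:lower}; now let $\delta\to0$ and then $\eps\to0$.
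\end{proof}

\begin{lemma}\label{lem:upper}
Let $s>0$. Suppose that $Z$ is $s$-null and that $\ulim_n(s-t)\lambda_n(x)\le c$ for all $x\in Z$. Then $P(t)\le c$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and $0<\delta\le\delta_0(\eps)$. Put $L=\max|\log a|+\eps$ and $c'=c+(1+s)\eps$. The sets
\[
Z_m=\{x\in Z\mid(s-t)\lambda_n(x)\le c+\eps\text{ for all }n\ge m\}
\]
increase to $Z$. Cover each $Z_m$ by balls centred in $Z_m$ whose radii satisfy $r_i\le\delta e^{-mL}$ and $\sum_i r_i^s<2^{-m}$.

Given a ball $B(x,r)$ of the $m$th cover, let $n$ be the largest integer such that
\[
re^{S_k(x)+k\eps}\le\delta\quad\text{for all }0\le k\le n.
\]
It exists because $S_k(x)\to\infty$, and $n\ge m$ because $r\le\delta e^{-mL}$. Lemma~\ref{lem:balls}(b) gives $B(x,r)\subset B(x,n,\delta)$, while maximality of $n$ gives $re^{S_n(x)+n\eps+L}>\delta$. Since $x\in Z_m$ and $n\ge m$, we obtain
\[
e^{-nc'-tS_n(x)}\le e^{-s(S_n(x)+n\eps)}\le(e^L/\delta)^s\,r^s.
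\]
The pairs $(x,n)$ that come from the covers with $m\ge N$ form a family in $\PPP(Z,N,\delta)$, and the sum of the left side over this family is at most $(e^L/\delta)^s2^{1-N}$. Hence $m_P(Z,c',-t\log a,\delta)=0$, and so $P_Z(-t\log a,\delta)\le c'$. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D=\dim_H Z$. If $t>D$, then Lemma~\ref{lem:upper} with $s\in(D,t)$ and $c=0$ gives $P(t)\le0$. If $0\le t<D$, take $s\in(t,D)$. As $Z$ is not $s$-null, neither is $Y=\{x\in Z\mid\llambda(x)\ge1/k\}$ for some $k\in\NN$, and Lemma~\ref{lem:lower} gives $P(t)\ge(s-t)/k>0$. This proves~\eqref{eqn:main}.

Now suppose that $Z\subset\AAA([\alpha,\beta])$ with $0<\alpha\le\beta<\infty$. We first check that $D<\infty$. Let $\eps=\alpha/4$ and $\delta=\delta_0(\eps)$, and partition $X$ into finitely many sets of diameter less than $\delta$, say $K$ of them. Choosing one point of $Z$ for each itinerary that occurs in $Z$ up to time $n$, we cover $Z$ by at most $K^{n+1}$ Bowen balls of order $n$; thus $P_Z(0,\delta)\le\log K$. If $Z$ is not $s$-null, then~\eqref{eqn:lower} with $Y=Z$, $t=0$ and $c=s\alpha$ gives $(2s-1)\alpha/4\le\log K$. So $D$ is finite.

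For $x\in Z$, all limit points of $(s-t)\lambda_n(x)$ lie between $\alpha(s-t)$ and $\beta(s-t)$. Let $s\downarrow D$ in Lemma~\ref{lem:upper}, and let $s\uparrow D$ in Lemma~\ref{lem:lower} with $Y=Z$ (if $D=0$, take $s=0$ there). We find that for every $t\in\RR$,
\begin{equation}\label{eqn:between}
P(t)\text{ lies between }\alpha(D-t)\text{ and }\beta(D-t).
\end{equation}
If $Z\subset\AAA((\alpha,\infty))$, then~\eqref{eqn:between} applies with $\beta=\max\log a$, and shows that $P(t)=0$ exactly when $t=D$. If $Z\subset\AAA(\alpha)$, it applies with $\beta=\alpha$ and reads $P(t)=\alpha(D-t)$. Setting $t=0$ gives $\htop Z=\alpha D$, and hence $P(t)=\htop Z-t\alpha$.
\end{proof}

\end{document}
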